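\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The persistence of two-temperature states for a classical fluid of diatomic molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a far-from-equilibrium form of the Boltzmann--Jeans conjecture for a three-dimensional fluid of diatomic molecules with Lennard-Jones type forces, at arbitrary activity. States in which the vibrations have their own temperature persist for times which are stretched exponential in the bond frequency. This holds with overwhelming probability in volumes up to the same stretched exponential size. For short range forces we bound the probability of persistence in arbitrarily large volumes, by an estimate which amounts to a stretched exponentially small nucleation rate. The proof combines a long sequence of normal form transformations with a gluing of orbits.
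\end{abstract}

\section{Introduction}

In thermal equilibrium the bond vibrations of a classical molecular fluid have the same temperature as its translations and rotations. Boltzmann \cite{Bo} and Jeans \cite{Je} conjectured that for stiff bonds this equilibrium is reached only after an extremely long time. The mechanism is visible in the forced oscillator
$$
\ddot\xi+\omega^2\xi=F(t).
$$
If the force $F$ of a collision is analytic in a strip of width $\tau$, then an oscillator at rest picks up an energy of order $e^{-2\omega\tau}$. For a repulsive potential $r^{-s}$, a collision at energy $K$ has $\tau\sim K^{-1/2-1/s}$. At inverse temperature $\beta$ such a collision has probability about $e^{-\beta K}$. Balancing the two exponents in the manner of Landau and Teller \cite{LT} gives $K\sim\omega^\kappa$ and predicts the relaxation time
$$
\exp(c\,\omega^\kappa),\qquad \kappa=\frac{2s}{3s+2}.
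$$

A real fluid poses two further difficulties. It has a huge number of molecules, whose collisions are neither binary nor independent. Moreover, the states in question are far from equilibrium, since the two temperatures differ by an amount of order one. The known theorems for stiff oscillators either have constants which depend on the size or the total energy of the system, or concern fluctuations in equilibrium; see Remarks \ref{remfinite} and \ref{remequil}. Here both difficulties are treated together.

Let $\Lambda=(\R/L\Z)^3$. Molecule $i$ consists of two atoms of mass $1/2$ at
$$
y_i^\pm=x_i\pm(1+\xi_i)e_i,\qquad x_i\in\Lambda,\quad e_i\in S^2,\quad \xi_i>-1.
$$
It has momentum $p_i$, angular momentum $\ell_i\perp e_i$ and vibrational momentum $\pi_i$. We put $a_i=\omega\xi_i$ and $v_i=(p_i,\ell_i,a_i,\pi_i)$. The Hamiltonian of $N$ molecules is $H=E+P$, with
\begin{gather*}
E=\sum_i\frac{a_i^2+\pi_i^2}{2},\qquad
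P=\sum_i\Big(\frac{|p_i|^2}{2}+\frac{|\ell_i|^2}{2(1+\xi_i)^2}\Big)+V,\\
V=\sum_{i<j}\sum_{\pm,\pm}\sum_{m\in L\Z^3}u(|y_i^\pm-y_j^\pm+m|).
\end{gather*}
Let $s,\sigma>3$, and set $b(r)=r^{-s}$ for $r\le1$ and $b(r)=r^{-\sigma}$ for $r>1$. We assume that for some $c_0\in(0,1)$ and $C_0>0$ the real potential $u$ has the following properties.
\begin{itemize}
\item[(U1)] For every $r>0$, $u$ extends holomorphically to the disc of radius $c_0\min(1,r)$ around $r$ and is bounded there by $C_0b(r)$.
\item[(U2)] $u(r)\ge c_0r^{-s}$ for $r\le c_0$.
\end{itemize}
The Lennard-Jones potential $r^{-12}-r^{-6}$ is admissible, with $\kappa=12/19$. We call $u$ \emph{short range} if (U1) holds with $b(r)=e^{-c_0r}$ for $r>1$, and then $b$ denotes this function. An example is $(r^{-12}-r^{-6})e^{-r/R}$ with any $R>0$.

We write $z$ for a configuration of any number of molecules and $z_t$ for the solution starting at $z$. For an activity $\alpha>0$ the reference measure is
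$$
dz=\sum_{N\ge0}\frac{\alpha^N}{N!}\prod_{i=1}^Ndx_i\,de_i\,dp_i\,d\ell_i\,da_i\,d\pi_i .
$$
It is preserved by the flow. The three temperatures of a configuration are
$$
T_{\rm vib}=\frac EN,\qquad T_{\rm tr}=\frac1{3N}\sum_i|p_i|^2,\qquad T_{\rm rot}=\frac1{2N}\sum_i|\ell_i|^2 .
$$
With a small constant $c_*>0$, depending only on $u$, we set
$$
K=(c_*\omega)^\kappa,\qquad \rho=K^{-1/s},\qquad \hat y_i^\pm=x_i\pm e_i .
$$
Let $\cK_q$ be the set of configurations with
\begin{equation}\label{cold}
|v_i|\le q\sqrt K,\qquad \operatorname{dist}(\hat y_i^\pm,\hat y_j^\pm)\ge\rho/q\qquad\text{for all } i \text{ and all } j\ne i .
\end{equation}
The configurations in $\cK:=\cK_3$ are called cold. This restriction only excludes molecules whose energy is of order $\omega^\kappa$ or more.

In Section \ref{sec3} we construct on $\cK$ a corrected vibrational energy $\Phi$ with
\begin{equation}\label{close}
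|\Phi-E|\le CK^{-1/2}\sum_i(1+|v_i|).
\end{equation}
The \emph{two-temperature state} with inverse temperatures $\beta,\beta_v>0$ is the probability measure
\begin{equation}\label{state}
d\mu=Z_\Lambda^{-1}f\,dz,\qquad f=e^{-\beta H-(\beta_v-\beta)\Phi}\,1_{\cK}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(U1)--(U2)} and let $\alpha,\beta,\beta_v>0$ be arbitrary. Then there exist $c,C,\omega_0>0$ such that the following is true for $\omega\ge\omega_0$ and $|\Lambda|\ge K^2$. Let $\cA$ be the set of initial conditions with $c|\Lambda|\le N\le C|\Lambda|$ whose solution exists and satisfies
\begin{equation}\label{temps}
|T_{\rm vib}-\beta_v^{-1}|+|T_{\rm tr}-\beta^{-1}|+|T_{\rm rot}-\beta^{-1}|\le CK^{-1/4}
\end{equation}
for all $|t|\le e^{cK}$.
\begin{itemize}
\item[\bf a)] If $|\Lambda|\le e^{cK}$, then $\mu(\cA)\ge1-e^{-cK}$.
\item[\bf b)] If $u$ is short range, then without any upper bound on the volume
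$$
\mu(\cA)\ge\exp\big(-|\Lambda|\,e^{-cK}\big).
$$
\end{itemize}
\end{theorem}

\begin{remark}\label{remscope}
The bound in b) is the probability of seeing no event of a Poisson process with $e^{-cK}$ events per unit volume. Equivalently, the state $\mu(\,\cdot\,|\cA)$, all of whose orbits keep the two temperatures, has relative entropy at most $e^{-cK}$ per unit volume with respect to $\mu$, uniformly in the thermodynamic limit. For $|\Lambda|\gg e^{cK}$ we do not prove that $\mu$-typical orbits keep the two temperatures. Nor do we prove that the exponent $\kappa$ is optimal. A version of the theorem in which neither $\Phi$ nor $\cK$ appears is given in Section \ref{sec6}.
\end{remark}

The proof runs as follows. On $\cK$ the vector field of $P$ is small compared with $\omega$ in a weighted maximum norm, whatever the number of molecules. A normal form transformation removes the terms which are non-resonant with the vibrations, but it creates new ones. After about $K$ transformations the remaining non-resonant terms are of size $2^{-K}$. The resonant terms only redistribute vibrational energy between molecules, so we obtain a quantity $\Phi$ which is almost conserved on $\cK$.

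It remains to keep the solution in $\cK$. The Gibbs measure cannot do this, because for $\beta_v\neq\beta$ it gives the states in question a weight which is exponentially small in $N$. We use instead that the density $f$ is itself almost conserved. To estimate the flux of $f$ through the boundary of $\cK$ we remove one hot molecule. This requires that $\Phi-E$ changes by a bounded amount under the removal, although $\Phi$ is a complicated many-body function. We obtain this bound by treating the coupling constant of the molecule as a canonical variable. No cluster expansion is needed, and so there is no restriction on the density or the phase of the fluid.

This gives a). For b) we glue cold orbits from boxes of side $e^{cK}$. By the pigeonhole principle, a sufficiently large set of them looks the same near the faces of the box. A propagation estimate shows that orbits from this set can be placed side by side.

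Before starting, we relate the result to earlier work.

\begin{remark}\label{remfinite}
The conjecture was taken up by Benettin, Galgani and Giorgilli, who tested it numerically \cite{BGG87} and proved freezing over times exponential in $\omega$ for a fixed number of identical molecules \cite{BGG89}. Their constants deteriorate with $N$. Bambusi and Giorgilli \cite{BG} treated infinitely many oscillators at finite total energy, which means zero temperature. Single collisions are analyzed in \cite{BCG}. The view of $E$ as a many-particle adiabatic invariant, with heuristic and numerical relaxation rates, is developed in \cite{BHS} and, for plasmas, in \cite{OH}.
\end{remark}

\begin{remark}\label{remequil}
Adiabatic invariants at positive temperature, uniformly in $N$, were constructed for Klein--Gordon chains in \cite{CM,GPP} and for the optical branch of a diatomic FPU chain in \cite{Ma}. These are estimates in $L^2$ of the Gibbs measure. They control equilibrium fluctuations of size $\sqrt N$, and do not apply to an excess energy of size $N$. The prethermalization theorems for spin systems \cite{ADHH,Mo,Ga} do apply far from equilibrium. They use a fixed lattice and bounded local energies, so the problem of staying in $\cK$ does not arise there.
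\end{remark}

\begin{remark}
Several of our tools are classical. The iteration in Section \ref{sec3} is that of Neishtadt \cite{Ne} and \cite{BGG89}, with norms on vector fields as in \cite{Fa}. The stability bound in Lemma \ref{pack} and the use of corridors to compare partition functions are standard \cite{Ru}. Controlling orbits by means of an invariant measure goes back to the construction of equilibrium dynamics, see \cite{MPP}. Lemma \ref{prop} is a propagation bound of the type proved in \cite{MPPT}.
\end{remark}

\noindent\textbf{Notation.} Positive constants $c,C$ may change from line to line. They never depend on $\omega$, $\Lambda$ or $N$, and in Sections \ref{sec2} and \ref{sec3} they depend only on $u$. The frequency $\omega$, and hence $K$, is always assumed to be sufficiently large. Positions are lifted to $\R^3$ when convenient. We set
$$
\nu=\sqrt K/\rho,\qquad \varepsilon=\nu/\omega,\qquad\text{so that}\quad\varepsilon K=c_*\le1 .
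$$

\section{The cold configurations and estimates for the vector field}\label{sec2}

\begin{lemma}\label{pack}
Let $0<d\le1$ and let $Y\subset\R^3$ have at most two points in every ball of radius $d/3$. Then
$$
\sum_{y'\in Y}(1+|y-y'|)^{-\sigma}\le Cd^{-3},\qquad
\sum_{y'\in Y}b(|y-y'|)\le Cd^{-s},
$$
the first bound for all $y$ and the second if $\operatorname{dist}(y,Y)\ge d$. Moreover, every configuration satisfies
\begin{equation}\label{stable}
V\ge-CN+cKN',
\end{equation}
where $N'$ is the number of molecules having an atom within distance $\rho$ of an atom of another molecule.
\end{lemma}

\begin{proof}
A ball of radius $R\ge d$ contains at most $C(R/d)^3$ points of $Y$. The first two bounds follow by summing over dyadic shells, since $s,\sigma>3$.

By (U1) and (U2),
\begin{equation}\label{lower}
u(r)\ge c_0r^{-s}1_{r\le c_0}-C(1+r)^{-\sigma}.
\end{equation}
Half of the first term on the right gives $cKN'$. Let $V'$ be the energy formed with the other half and the second term. Choose a molecule which realizes the smallest distance between atoms of different molecules, and let $d$ be the minimum of this distance and $1$. The atoms of the other molecules and their periodic images form a set $Y$ as above. So the chosen molecule contributes at least $\frac{c_0}2d^{-s}1_{d\le c_0}-Cd^{-3}\ge-C$ to $V'$. Removing it and repeating the argument gives $V'\ge-CN$.
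\end{proof}

On $\cK$ we have $|\xi_i|\le3\varepsilon\rho$, so atoms of different molecules are at least $\rho/4$ apart. A unit cube contains at most $CK^{3/s}\le CK$ molecules. We call $b(|\hat y_i^\pm-\hat y_j^\pm+m|)$ the \emph{majorant} of the corresponding term of $V$. By Lemma \ref{pack} and \eqref{lower}, the terms involving a given molecule $i$ have a sum $V_i$ with
\begin{equation}\label{Vi}
V_i\ge-CK^{3/s},\qquad\text{and their majorants sum to at most }CK.
\end{equation}

To avoid charts we regard $e_i$ and $\ell_i$ as vectors in $\R^3$. The Hamiltonian vector field $X_F$ of a function $F$ is given, for each molecule, by
\begin{align*}
\dot x&=\partial_pF, & \dot e&=\partial_\ell F\times e, & \dot a&=\omega\,\partial_\pi F,\\
\dot p&=-\partial_xF, & \dot\ell&=\partial_\ell F\times\ell+\partial_eF\times e, & \dot\pi&=-\omega\,\partial_aF.
\end{align*}
This is a Poisson structure, with bracket $\{F,G\}=dF(X_G)$, and the conditions $|e_i|=1$, $e_i\cdot\ell_i=0$ are preserved by all Hamiltonian flows. On $\mathbb C^{14N}$ we use the norm
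$$
\|\zeta\|=\max_i\max\Big(\frac{|\zeta_{x_i}|}{\rho},\frac{|\zeta_{e_i}|}{\rho},\frac{|\zeta_{p_i}|}{\sqrt K},\frac{|\zeta_{\ell_i}|}{\sqrt K},\frac{|\zeta_{(a_i,\pi_i)}|}{\sqrt K}\Big).
$$
The flow $\Theta_t$ of $E$ rotates every pair $(a_i,\pi_i)$ by the angle $\omega t$. It is a linear isometry of period $2\pi/\omega$, and it preserves the sets $\cK_q$.

By a \emph{base set} we mean a $\Theta$-invariant set of real points with $|v_i|\le3\sqrt K$ for all $i$. Given a base set, let $D_h$ be its open complex $h$-neighborhood and put
$$
|F|_h=\sup_{D_h}\|X_F\|.
$$
Cauchy's inequality bounds the derivative of a holomorphic map on $D_{h-\delta}$ by $\delta^{-1}$ times its supremum on $D_h$. This holds in every norm, so no constant depending on $N$ appears.

\begin{lemma}\label{field}
There are $h_0\in(0,1)$ and $C_1>0$ such that for every base set contained in $\cK$ the function $P$ is holomorphic on $D_{h_0}$ and $|P|_{h_0}\le C_1\nu$. If the base set is a single $\Theta$-orbit, each term of $V$ is bounded on $D_{h_0}$ by $C_1$ times its majorant, and it varies along the orbit by at most $C\varepsilon$ times its majorant.
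\end{lemma}

\begin{proof}
By (U1), the function $u((y\cdot y)^{1/2})$ is holomorphic and bounded by $C_0b(|y_0|)$ on the complex ball of radius $c\min(1,|y_0|)$ around a real $y_0\ne0$. For $|y_0|\ge\rho/3$ its gradient is therefore at most $Cb(|y_0|)/\rho$ on the ball of half this radius.

In $D_{h_0}$ the atoms $y_i^\pm$ differ from the points $\hat y_i^\pm$ of the base configuration by at most $C(h_0+\varepsilon)\rho$. Along a $\Theta$-orbit they move by at most $6\varepsilon\rho$. For small $h_0$ this gives the assertions on single terms.

By \eqref{Vi}, the components $\dot p,\dot\ell,\dot\pi$ of $X_P$ are $O(K/\rho)$. The components $\dot x,\dot e$ are $O(\sqrt K)$, and $\dot a=0$. Each of them has norm $O(\nu)$.
\end{proof}

\section{The sequence of normal form transformations}\label{sec3}

\subsection{A single transformation}

\begin{lemma}\label{pull}
Let $\Psi$ be a holomorphic Poisson map with $\|\Psi-{\rm id}\|\le\theta\le\delta/8$ on $D_{h-\delta/2}$. Then
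$$
|F\circ\Psi-F|_{h-\delta}\le6\,\theta\,\delta^{-1}|F|_h .
$$
\end{lemma}

\begin{proof}
On $D_{h-\delta}$ Cauchy's inequality gives $\|D\Psi-I\|\le2\theta/\delta\le1/4$ and $\|X_F\circ\Psi-X_F\|\le2\theta\delta^{-1}|F|_h$. The claim follows from
$$
X_{F\circ\Psi}-X_F=(D\Psi)^{-1}\big[(X_F\circ\Psi-X_F)-(D\Psi-I)X_F\big].\qedhere
$$
\end{proof}

Let $\langle F\rangle$ be the average of $F\circ\Theta_t$ over one period, and let $F^*=F-\langle F\rangle$. Since $\Theta_t$ is an isometry, $|\langle F\rangle|_h\le|F|_h$.

Suppose that $H_j=E+A_j+R_j$ with $\langle A_j\rangle=A_j$. We define
$$
S_j=\frac{\omega}{2\pi}\int_0^{2\pi/\omega}t\,R_j^*\circ\Theta_t\,dt .
$$
Then $|S_j|_h\le2\pi|R_j|_h/\omega$, and an integration by parts shows $\{S_j,E\}=R_j^*$. Let $\phi_j^t$ be the flow of $S_j$. Since $\frac d{dt}E\circ\phi_j^t=-R_j^*\circ\phi_j^t$, we find
$$
H_{j+1}:=H_j\circ\phi_j^1=E+A_{j+1}+R_{j+1},\qquad A_{j+1}=A_j+\langle R_j\rangle,
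$$
with
$$
R_{j+1}=(A_j+R_j)\circ\phi_j^1-(A_j+R_j)-\int_0^1\big(R_j^*\circ\phi_j^t-R_j^*\big)\,dt .
$$
If $2\pi|R_j|_h/\omega\le\delta/8$, then Lemma \ref{pull} yields
\begin{equation}\label{step}
|R_{j+1}|_{h-\delta}\le\frac{12\pi}{\omega\delta}\,|R_j|_h\,\big(|A_j|_h+3|R_j|_h\big).
\end{equation}

\subsection{The iteration and the corrected vibrational energy}

We start from $A_0=\langle P\rangle$ and $R_0=P^*$, put $n=\lceil K\rceil$, and define
$$
\Xi=\phi_n^{-1}\circ\dots\circ\phi_0^{-1},\qquad\Phi=E\circ\Xi .
$$

\begin{lemma}\label{normal}
Let $c_*$ be sufficiently small, and let $P$ be any real holomorphic function on $D_{h_0}$ with $|P|_{h_0}\le3C_1\nu$. Then $\Xi$ and $\Phi$ are defined on $D_{h_0/2}$, and
\begin{itemize}
\item[\bf a)] $\|\Xi-{\rm id}\|\le C\varepsilon$,
\item[\bf b)] $|\Phi-E-P^*|_{h_0/4}\le C\nu\varepsilon$,
\item[\bf c)] $|\{\Phi,E+P\}|\le CN\nu\,2^{-K}$ on the base set.
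\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{step} with $\delta=h_0/8$ for $j=0$ and with $\delta=h_0/(8n)$ for $1\le j\le n$. Norms are taken on the successive domains, the last of which is $D_{3h_0/4}$.

The first step gives $|R_1|\le C\nu\varepsilon$. As long as $|A_j|+3|R_j|\le30C_1\nu$, the later steps give
$$
|R_{j+1}|\le Cn\varepsilon|R_j|\le|R_j|/2,
$$
provided that $c_*$ is small, because $n\varepsilon\le2c_*$. Since $|A_j|\le3C_1\nu+\sum_{1\le k<j}|R_k|$, the assumed bound persists. The condition for \eqref{step} also holds, because $|S_0|\le C\varepsilon$ and $|S_j|\le C\varepsilon^22^{-j}$ for $j\ge1$. These bounds show that $\Xi$ is defined on $D_{h_0/2}$ and satisfies a).

With $F=A_{n+1}+R_{n+1}$ we have obtained
$$
E+P=\Phi+F\circ\Xi,\qquad|F-\langle P\rangle|\le C\nu\varepsilon,\qquad|R_{n+1}|\le C\nu\varepsilon2^{-n}.
$$
Hence
$$
\Phi-E-P^*=-(F-\langle P\rangle)-(F\circ\Xi-F),
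$$
and b) follows from a) and Lemma \ref{pull}.

Finally, $\Xi$ is a Poisson map and $\{E,A_{n+1}\}=0$, so $\{\Phi,E+P\}=\{E,R_{n+1}\}\circ\Xi$. Each molecule contributes at most $CK|R_{n+1}|$ to this bracket, which gives c).
\end{proof}

This fixes $c_*$. Applied with the base set $\cK$, the lemma defines the function $\Phi$ in \eqref{state}. By a), $\Xi$ moves each pair $(a_i,\pi_i)$ by at most $C\varepsilon\sqrt K\le CK^{-1/2}$, which proves \eqref{close}.

The construction uses only averages over $\Theta$ and Hamiltonian flows. Therefore the value $\Phi(z)$ does not depend on the base set containing $z$, and $\Phi$ is symmetric in the molecules. For the same reason $\Phi$ is \emph{additive}: if $P$ is a sum of functions of disjoint groups of molecules, then $\Phi$ is the sum of the functions constructed for the groups.

\subsection{The dependence on the interaction}

We shall compare two perturbations $P_0$ and $P_1$ for the same molecules. Each is obtained by dividing the molecules into groups, putting every group on a torus of its own, and adding the functions $P$ of the groups. We assume that at the configuration $z$ every group is cold on its torus.

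\begin{lemma}\label{switch}
Let $M$ be the sum of the majorants, at $z$, of the interaction terms which occur in only one of $P_0$ and $P_1$. Then the associated functions $\Phi_0$ and $\Phi_1$ satisfy
$$
|\Phi_1(z)-\Phi_0(z)|\le C\varepsilon M .
$$
\end{lemma}

\begin{proof}
We may assume $M>0$. Take the $\Theta$-orbit of $z$ as base set and let $W=P_1-P_0$. By Lemma \ref{field}, we have $|W|\le C_1M$ on $D_{h_0}$ and $|W^*(z)|\le C\varepsilon M$.

We enlarge the phase space by a canonical pair $(\lambda,\lambda')$ on which $\Theta$ acts trivially. The base set is multiplied by $[0,1]\times\R$, and the quantities $|\zeta_\lambda|$ and $\nu|\zeta_{\lambda'}|/M$ are included in the maximum defining the norm. The vector field of $P=(1-\lambda)P_0+\lambda P_1$ has the new components $\dot\lambda=0$ and $\dot\lambda'=-W$. Thus $|P|_{h_0}\le3C_1\nu$, and the proof of Lemma \ref{normal} applies unchanged.

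No function in the iteration depends on $\lambda'$. So $\lambda$ is constant along all flows, and the resulting $\Phi(z,\lambda)$ is the function constructed at fixed $\lambda$. The $\lambda'$-component of the estimate in Lemma \ref{normal} b) reads
$$
|\partial_\lambda\Phi-W^*|\le\frac M\nu\,C\nu\varepsilon .
$$
Integration over $\lambda\in[0,1]$ proves the lemma.
\end{proof}

\section{The two-temperature state and the estimates in bounded volumes}\label{sec4}

\subsection{The removal of a molecule}

Let $z^i$ be the configuration $z$ without molecule $i$. If $z\in\cK$, then $z^i\in\cK$. We call $i$ \emph{hot} if it violates \eqref{cold} with $q=1$.

\begin{lemma}\label{remove}
For $z\in\cK$ and every $i$,
\begin{equation}\label{rem1}
f(z)\le f(z^i)\exp\big(CK^{3/s}-c|v_i|^2\big).
\end{equation}
Moreover, there is $c_1\in(0,\log2)$ such that $\mu(\cK\setminus\cK_1)\le C|\Lambda|e^{-c_1K}$.
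\end{lemma}

\begin{proof}
We apply Lemma \ref{switch} with molecule $i$ as a group of its own. By \eqref{Vi} and additivity, $\Phi(z)-\Phi(z^i)$ differs by at most $C\varepsilon K\le C$ from the function $\Phi$ of the single molecule. By \eqref{close}, the latter equals $(a_i^2+\pi_i^2)/2+O(1)$. Since $\beta,\beta_v>0$, it follows that
$$
f(z)\le f(z^i)\exp\big(C-c|v_i|^2-\beta V_i\big),
$$
and \eqref{Vi} gives \eqref{rem1}.

Let $i$ be hot. Then either $|v_i|^2>K$, or one of its atoms is within distance $2\rho$ of an atom of another molecule. In the second case $V_i\ge cK-CK^{3/s}$ by \eqref{lower}. As $s>3$, in both cases
$$
f(z)\le f(z^i)\exp\big(-c_1K-c|v_i|^2\big).
$$
We sum over the $N$ choices of $i$ and integrate over molecule $i$. This bounds the integral of $f$ over $\cK\setminus\cK_1$ by $C\alpha|\Lambda|e^{-c_1K}Z_\Lambda$.
\end{proof}

\subsection{The flux through the boundary of the cold set}

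From now on
$$
T=e^{c_1K/2000}.
$$
Every power of $K$ or $\omega$ is much smaller than $T$.

\begin{lemma}\label{confine}
If $|\Lambda|\le e^{c_1K/8}$, then with $\mu$-probability at least $1-e^{-c_1K/4}$ the solution stays in $\cK_2$ for $|t|\le T$.
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set $g=f\vartheta$ with
$$
\vartheta=\prod_i\chi\Big(\frac{|v_i|}{\sqrt K}\Big)\prod_{i<j}\prod_{\pm,\pm}\chi\Big(\frac{\rho}{\operatorname{dist}(\hat y_i^\pm,\hat y_j^\pm)}\Big).
$$
Then $g$ is smooth, supported in $\cK_2$, and equal to $f$ on $\cK_1$. We have $\{\vartheta,E\}=0$, so
$$
\{g,H\}=f\,\big(\{\vartheta,P\}-(\beta_v-\beta)\,\vartheta\,\{\Phi,H\}\big).
$$
By Lemma \ref{field}, the bracket $\{\vartheta,P\}$ is bounded by $CN^2\nu$, and it vanishes on $\cK_1$. On $\cK$ we have $N\le CK|\Lambda|$. Lemma \ref{normal} c) and Lemma \ref{remove} therefore give
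$$
\int|\{g,H\}|\,dz\le K^C|\Lambda|^3e^{-c_1K}Z_\Lambda .
$$

Let $z\in\cK_1$. The solution exists as long as it stays in $\cK_2$. If it leaves $\cK_2$ at a time $|t|\le T$, then
$$
f(z)=g(z)\le\int_{-T}^T|\{g,H\}(z_t)|\,dt,
$$
where the integral is restricted to the interval of existence. By Liouville's theorem the set of these $z$ has $\mu$-measure at most $2TK^C|\Lambda|^3e^{-c_1K}$. Adding $\mu(\cK\setminus\cK_1)$ finishes the proof.
\end{proof}

\subsection{The temperatures}

In this subsection $|\Lambda|\ge K^2$ is arbitrary. Let $\cB$ be the set of $z\in\cK$ for which $N\notin[c|\Lambda|,C|\Lambda|]$ or the left hand side of \eqref{temps} exceeds $C_2K^{-1/4}$.

\begin{lemma}\label{dev}
For suitable constants, $\mu(\cB)\le\exp(-c|\Lambda|K^{-1/2})$. The same holds if $\Phi$ is replaced by $E$ in the definition of $\mu$.
\end{lemma}

\begin{proof}
We use only \eqref{close}, so the proof covers both cases.

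{\bf i)} By \eqref{stable} and \eqref{close}, $f\le\prod_iCe^{-c|v_i|^2}$. So the configurations with $N$ molecules have weight at most $(C|\Lambda|)^N/N!$.

Choose $\lfloor L/5\rfloor^3$ unit cubes with mutual distances at least $4$. Consider the configurations with at most one molecule in each cube, none elsewhere, and all $|v_i|\le1$. They lie in $\cK$ and have $f\ge e^{-CN}$. Hence $Z_\Lambda\ge e^{c|\Lambda|}$. Together these bounds show that $N\in[c|\Lambda|,C|\Lambda|]$, for suitable constants, with probability at least $1-e^{-c|\Lambda|}$.

{\bf ii)} Let $\eta=K^{-1/2}$. On $\cK$ we have $|\partial_{\xi_i}P|\le CK/\rho$. So setting all $\xi_i=0$ changes $P$ by at most $C\eta\sum_i|a_i|$.

We condition on $N$ and on all $x_i,e_i$. Let $\Gamma$ be the Gaussian product measure whose factors have densities proportional to
$$
\exp\big(-\beta(|p_i|^2+|\ell_i|^2)/2-\beta_v(a_i^2+\pi_i^2)/2\big).
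$$
With respect to $\Gamma$, the conditional law of the $v_i$ has a density proportional to
$$
e^{J}\prod_i1_{|v_i|\le3\sqrt K},\qquad|J|\le C\eta\sum_i(1+|v_i|).
$$
The integral of this function is at least $e^{-C\eta N}$, and the integral of its square is at most $e^{C\eta N}$. By the Cauchy--Schwarz inequality, every event $B$ has conditional probability at most $e^{C\eta N}\Gamma(B)^{1/2}$.

Under $\Gamma$ the three temperatures are averages of independent variables with exponential tails and with means $\beta_v^{-1},\beta^{-1},\beta^{-1}$. By Bernstein's inequality, the left hand side of \eqref{temps} exceeds $C_2\eta^{1/2}$ with $\Gamma$-probability at most $6e^{-cC_2^2\eta N}$. For large $C_2$ the conditional probability is thus at most $3e^{-\eta N}$. Combining this with i) proves the lemma.
\end{proof}

Let $\cG$ be the set of $z$ with $z_t\in\cK$ for $|t|\le T$. Let $\cG'$ consist of those $z\in\cG$ with $z_t\notin\cB$ for all $t\in\omega^{-2}\Z\cap[-T,T]$.

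\begin{lemma}\label{transfer}
For suitable constants in the definition of $\cA$ we have $\cG'\subset\cA$. Moreover, $\mu(\cG\setminus\cG')\le\exp(-c|\Lambda|K^{-1/2})$.
\end{lemma}

\begin{proof}
In $\cK$ the time derivatives of the temperatures are $O(K\nu)$. So the temperatures change by $O(1/\omega)$ in time $\omega^{-2}$, which gives the inclusion.

For $z\in\cG$ and $|t|\le T$, Lemma \ref{normal} c) and the conservation of $H$ imply
\begin{equation}\label{ratio}
|\log f(z_t)-\log f(z)|\le|\Lambda|e^{-c_1K/2}.
\end{equation}
By Liouville's theorem,
$$
\mu(\{z\in\cG:z_t\in\cB\})\le\exp(|\Lambda|e^{-c_1K/2})\,\mu(\cB).
$$
We sum over at most $3\omega^2T$ times and use Lemma \ref{dev} together with $|\Lambda|K^{-1/2}\ge K^{3/2}$.
\end{proof}

Lemma \ref{confine} and Lemma \ref{transfer} prove Theorem \ref{main} a).

\section{The thermodynamic limit}\label{sec5}

In this section $u$ is short range. Our aim is the estimate
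\begin{equation}\label{goal}
\mu(\cG)\ge\exp(-|\Lambda|T^{-29}).
\end{equation}
For $L\le2T^{60}$ it follows from Lemma \ref{confine}. So let $L>2T^{60}$, and divide $\Lambda$ into $\mathcal N$ equal cubes of side $l\in[T^{60},2T^{60}]$.

Let $Q=(\R/l\Z)^3$. Lemma \ref{confine} applies to $Q$. We write $f_\Lambda$ and $f_Q$ for the weights \eqref{state} on the two tori. Sorting the molecules by their centers $x_i$ decomposes a configuration $z$ on $\Lambda$ into pieces $z^{(1)},\dots,z^{(\mathcal N)}$, which we regard as configurations on $Q$. Under this decomposition $dz$ is the product of the measures $dz^{(k)}$.

\subsection{The comparison of the weights}

\begin{lemma}\label{weights}
If $z$ is cold on $\Lambda$ and every $z^{(k)}$ is cold on $Q$, then
\begin{equation}\label{add}
\Big|\log f_\Lambda(z)-\sum_k\log f_Q(z^{(k)})\Big|\le CK^2l^2\mathcal N .
\end{equation}
Moreover, $Z_\Lambda\le\big(Z_Q\exp(l^{5/2})\big)^{\mathcal N}$.
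\end{lemma}

\begin{proof}
Consider a term which occurs in only one of the Hamiltonians $H_\Lambda(z)$ and $\sum_kH_Q(z^{(k)})$. It couples a molecule to a molecule or a periodic image centered outside its cube. For a molecule at depth $d$ in its cube, the majorants of such terms sum to at most $CKe^{-cd}$. Each cube contains at most $CKl^2$ molecules with depth in $[d,d+1]$. Hence $M\le CK^2l^2\mathcal N$ in Lemma \ref{switch}. The two Hamiltonians differ by at most $CM$. By Lemma \ref{switch} and additivity, so do the two functions $\Phi$. This proves \eqref{add}.

For an arbitrary cold $z$ on $\Lambda$, we remove all molecules at depth less than $3$ one after the other, using \eqref{rem1}. The remaining pieces are cold on $Q$, so \eqref{add} applies to them. Integration over the removed molecules gives a factor of at most $\exp(Ce^{CK^{3/s}}l^2\mathcal N)$. Since $l^{1/2}\ge T^{30}$ is much larger than $e^{CK^{3/s}}$ and $K^2$, the bound on $Z_\Lambda$ follows.
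\end{proof}

\subsection{The propagation of perturbations}

We lift solutions to periodic solutions in $\R^3$. The \emph{state} of a molecule is the vector in $\R^{12}$ formed by the positions and velocities of its atoms. We put $w=T^{19}$.

\begin{lemma}\label{prop}
Consider two solutions, on tori of side at least $T^{60}$, which are cold for $|t|\le\tau\le T$. Suppose that some of their molecules are paired one to one, including all molecules of both solutions which start within distance $w$ of a point $o$. Suppose that paired initial states differ by at most $e^{-T^9}$. Then, for $|t|\le\tau$, the states of paired molecules starting within distance $w/2$ of $o$ differ by at most $e^{-T^8}$.
\end{lemma}

\begin{proof}
It suffices to treat $t\ge0$. Velocities are $O(\sqrt K)$, so every atom stays within distance $T^2$ of the initial center of its molecule. Let $d(R,t)$ be the largest difference of states among the pairs whose first member starts within distance $R$ of $o$. Then $d(R,t)\le CT^2$.

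Let $R+T^9\le w-1$, and consider the forces on such a pair. In each of the two solutions, the molecules starting at distance more than $T^9-1$ from it exert a total force of at most $e^{-cT^9}$. Its own periodic images are among these distant molecules.

Now take a second pair at initial distance $r\le T^9$. In both solutions the distances between the atoms concerned are at least $r'=\max(\rho/4,r-3T^2)$. By (U1), the force is Lipschitz on $\{|y|\ge r'\}$ with constant $C\rho^{-2}b(r')$. Here we use that two points outside a ball can be joined outside it by a path of comparable length. These constants sum to at most $K^CT^6$. The bond force is Lipschitz with constant $C\omega^2$ on the states which occur. Newton's equations therefore give
$$
d(R,t)\le e^{-cT^9}+T^7\int_0^td(R+T^9,t')\,dt' .
$$
We iterate this inequality $m=\lceil T^9\rceil$ times, starting from $R=w/2$. This is possible because $mT^9\le w/2-1$. The result is
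$$
d(w/2,t)\le e^{T^8}e^{-cT^9}+CT^2\,\frac{T^{8m}}{m!}\le e^{-T^8}.\qedhere
$$
\end{proof}

\subsection{The gluing of orbits and the final estimate}

Let $\cG_Q$ be the set of initial conditions on $Q$ whose solutions stay in $\cK_2$ for $|t|\le T$. By Lemma \ref{confine}, $\int_{\cG_Q}f_Q\ge Z_Q/2$.

We represent $Q$ by the cube $[0,l)^3$ and call the points of depth at most $w$ its \emph{shell}. The \emph{record} of a configuration is the unordered list of the states of the molecules centered in the shell, rounded to a grid of mesh $e^{-T^9}/4$. The shell of a cold configuration contains at most $CKwl^2$ molecules, and each of them has at most $(Cle^{T^9})^{12}$ possible rounded states. So the logarithm of the number of records is at most $T^{29}l^2\le l^{5/2}$. Consequently there is a set $\cG_*\subset\cG_Q$ of configurations with one and the same record such that
\begin{equation}\label{pigeon}
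\int_{\cG_*}f_Q\ge\tfrac12\,Z_Q\exp(-l^{5/2}).
\end{equation}

\begin{lemma}\label{glue}
If all pieces $z^{(k)}$ of a configuration $z$ on $\Lambda$ belong to $\cG_*$, then $z\in\cG$.
\end{lemma}

\begin{proof}
Fix a molecule $i$, let $o$ be its initial center, and let $k$ be its cube. We compare $z_t$ with the $l$-periodic solution starting from $z^{(k)}$. In cube $k$ the two initial configurations coincide. In the shells of the neighboring cubes their molecules can be paired with differences at most $e^{-T^9}$, because all pieces have the same record. This pairing includes every molecule starting within distance $w$ of $o$. In particular $z\in\cK_{5/2}$, since $i$ is arbitrary and all pieces lie in $\cK_2$.

Suppose that $z_t\in\cK$ for $|t|\le\tau\le T$. Every molecule whose atoms come within distance $1$ of those of $i$ during this time starts within distance $3T^2\le w/2$ of $o$. By Lemma \ref{prop}, these molecules and $i$ itself remain within $e^{-T^8}$ of their partners, which satisfy \eqref{cold} with $q=2$. The quantities $v_i$ and $\hat y_i^\pm$ are Lipschitz functions of the state, with constant $O(\omega)$. So molecule $i$ satisfies \eqref{cold} with $q=5/2$. Hence $z_t\in\cK_{5/2}$ for $|t|\le\tau$, and by continuity we may take $\tau=T$.
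\end{proof}

Combining Lemma \ref{glue}, Lemma \ref{weights} and \eqref{pigeon}, we find
$$
\mu(\cG)\ge\frac{e^{-CK^2l^2\mathcal N}}{Z_\Lambda}\Big(\int_{\cG_*}f_Q\Big)^{\mathcal N}\ge\exp(-4\mathcal Nl^{5/2})=\exp(-4|\Lambda|l^{-1/2}).
$$
This proves \eqref{goal}.

Finally, let $X=|\Lambda|T^{-29}$. Since $|\Lambda|\ge K^2$, we have
$$
e^{-X}-e^{-2X}\ge\tfrac12T^{-29}e^{-X}\ge\exp(-c|\Lambda|K^{-1/2}),
$$
with the constant $c$ of Lemma \ref{transfer}. That lemma and \eqref{goal} yield
$$
\mu(\cA)\ge\mu(\cG')\ge\exp(-2|\Lambda|T^{-29}),
$$
which proves Theorem \ref{main} b).\hfill$\square$

\section{Discussion}\label{sec6}

In the volumes of Theorem \ref{main} a) the whole state is almost stationary, and not only its temperatures. Indeed, apply \eqref{ratio} and Lemma \ref{confine} to a measurable set $B$ and to its complement. This gives
$$
|\mu(\{z\in\cG:z_t\in B\})-\mu(B)|\le Ce^{-c_1K/4}\qquad\text{for }|t|\le T.
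$$

The state $\mu$ involves the cutoff $\cK$ and the correction $\Phi-E$. One may ask what remains true for the uncorrected two-temperature measure
$$
d\mu^0=(Z^0)^{-1}f^0\,dz,\qquad f^0=e^{-\beta P-\beta_vE},
$$
on the whole phase space. For this measure, persistence costs a vanishing amount of entropy per unit volume as $\omega\to\infty$.

\begin{theorem}\label{bare}
Under the assumptions of Theorem \ref{main} a) or b),
$$
\mu^0(\cA)\ge\exp\big(-C\omega^{-\kappa/2}|\Lambda|\big).
$$
\end{theorem}

\begin{proof}
Split an arbitrary configuration into two parts. The part $z''$ consists of the molecules which have $|v_i|^2>K$ or an atom within distance $\rho$ of an atom of another molecule. The rest $z'$ belongs to $\cK$.

Let $k_i$ be the contribution of molecule $i$ to $\beta(P-V)+\beta_vE$. If $|v_i|^2>K$, then $k_i\ge cK$, as one sees by distinguishing $|a_i|\le\omega$ from $|a_i|>\omega$. Also $\int e^{-k_i/2}dv_i\le C$.

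We apply \eqref{stable} to $z''$, which contains both members of every close pair. By \eqref{lower} and Lemma \ref{pack}, the interaction of each molecule of $z''$ with $z'$ is at least $-CK^{3/s}$. It follows that
$$
f^0(z)\le f^0(z')\prod_{i\in z''}e^{-cK-k_i/2},\qquad\text{and so}\qquad
Z^0\le\exp(C|\Lambda|e^{-cK})\int_{\cK}f^0 .
$$
On $\cK\setminus\cB$, the bound \eqref{close} gives $|\log f-\log f^0|\le CK^{-1/2}|\Lambda|$. By Lemma \ref{dev} this set carries at least half of $\int_\cK f^0$. Hence $Z^0\le e^{CK^{-1/2}|\Lambda|}Z_\Lambda$.

Since $\cG'\subset\cA\cap(\cK\setminus\cB)$, we conclude that $\mu^0(\cA)\ge e^{-CK^{-1/2}|\Lambda|}\mu(\cG')$. The lower bounds on $\mu(\cG')$ from Sections \ref{sec4} and \ref{sec5} complete the proof.
\end{proof}

Two questions remain open. The first is whether typical orbits keep the two temperatures in volumes much larger than $e^{cK}$. Such volumes contain a few hot spots, and we cannot exclude that these emit ever faster molecules and destroy the state elsewhere. The second is whether Theorem \ref{main} b) holds for potentials with algebraic tails, for which the proof of Lemma \ref{prop} fails.

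\end{document}
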